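\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\numberwithin{equation}{section}

\def\Diff{\mathrm{Diff}}
\def\Int{\operatorname{Int}}
\def\eps{\varepsilon}

\begin{document}

\title[Robust heterodimensional tangencies]{An elementary route to $C^{2}$-robust heterodimensional tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Kiriki and Soma that a heterodimensional cycle with an elliptic tangency and a sectionally dissipative saddle is approximated by $C^2$-robust heterodimensional tangencies. The proof needs neither the Palis--Viana theorem nor invariant foliations, and it dispenses with the hypotheses on real central eigenvalues.
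\end{abstract}
\maketitle

\section{Introduction}\label{S1}

This paper derives the main theorem of Kiriki and Soma \cite[Theorem A]{KS12} from textbook hyperbolic theory. We first recall the notions in it.

Throughout, $M$ is a closed manifold of dimension $d\geq 3$, with a compatible $C^\infty$ structure and Riemannian metric. A \emph{basic set} of $f\in\Diff^2(M)$ is a compact invariant set which is hyperbolic, transitive and locally maximal. It is \emph{nontrivial} if it is infinite, and its \emph{index} is its unstable dimension. The continuation of a basic set $\Lambda$ for a nearby map $g$ is written $\Lambda_g$. For a periodic point $P$, we write $W^s(P)$ and $W^u(P)$ for the invariant manifolds of its orbit. A saddle of index one is \emph{sectionally dissipative} if the product of its expanding eigenvalue with each contracting eigenvalue has modulus less than one.

Let $\Lambda$ and $\Lambda'$ be basic sets of indices $d-1$ and $1$. The leaves of $W^u(\Lambda)$ and $W^s(\Lambda')$ are hypersurfaces, and a tangency between two such leaves is called \emph{heterodimensional}. It is of \emph{elliptic type} if, when the two leaves are written locally as graphs, the difference of the two functions has a definite Hessian there. It is \emph{$C^2$-robust} if $\Lambda_g$ and $\Lambda'_g$ have such a tangency for every $g$ near $f$ in $\Diff^2(M)$.

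These tangencies were introduced by D\'iaz, Nogueira and Pujals \cite{DNP06}. The later results closest to our subject are the following.
\begin{description}
\item[Robust homoclinic tangencies \cite{KNS10,DP20}] In dimension three, and under suitable conditions, a cycle with a heterodimensional tangency is approximated by robust homoclinic tangencies.
\item[Robust heterodimensional tangencies \cite{KS12}] These appear near the cycles of Theorem \ref{thmA} below, when both saddles have real central eigenvalues.
\item[Further examples \cite{BR17,BP20}] There are robust heterodimensional tangencies of large codimension, and there are $C^1$-robust ones. These are special constructions and do not start from a given cycle.
\end{description}

The proof in \cite{KS12} is the only one of that theorem known to us. It takes a thick horseshoe from the work of Palis and Viana \cite{PV94}, which rests on renormalization to H\'enon-like maps. It then extends two laminations to $C^1$ foliations, constructs their curve of tangencies, and applies on this curve the continuity of thickness and Newhouse's Gap Lemma \cite{N79,PT93}.

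\begin{question}
Can robust heterodimensional tangencies be produced near a given cycle without these tools?
\end{question}

We show that they can.

\begin{maintheorem}\label{thmA}
Suppose that $f\in\Diff^2(M)$ has nontrivial basic sets $\Lambda_0$, $\Lambda_1$ and periodic points $Q\in\Lambda_0$, $P\in\Lambda_1$ with the following properties.
\begin{enumerate}[\rm (1)]
\item $Q$ has index $d-1$, and $P$ has index one and is sectionally dissipative.
\item $W^u(Q)$ and $W^s(P)$ have a tangency of elliptic type, and $W^u(P)\cap W^s(Q)\neq\emptyset$.
\end{enumerate}
Then $f$ lies in the closure of an open set $\mathcal O\subset\Diff^2(M)$ such that each $g\in\mathcal O$ has a nontrivial basic set $\Lambda_{2,g}$ of index one for which $W^u(\Lambda_{0,g})$ and $W^s(\Lambda_{2,g})$ have a $C^2$-robust heterodimensional tangency of elliptic type. Moreover, $\Lambda_{2,g}$ is homoclinically related to $\Lambda_{1,g}$.
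\end{maintheorem}

In \cite{KS12} it is assumed in addition that the weakest contracting eigenvalue of $P$ and the weakest expanding eigenvalue of $Q$ are real and strictly weaker than the others. The last assertion of Theorem \ref{thmA} is \cite[Remark 6.1]{KS12}. It is used there, together with blenders, in applications to robust cycles, which we do not revisit.

Besides the Inclination Lemma and the cone criterion for Smale's horseshoe, we quote only the following classical facts. See \cite{KH95,PT93} for the first two.
\begin{enumerate}[(F1)]
\item A basic set is conjugate to its continuation by a map close to the inclusion. Its local invariant manifolds vary continuously, in the $C^2$ topology, with the base point and with $g\in\Diff^2(M)$.
\item A basic set $\Lambda$ has local product structure. If it is nontrivial, each of its periodic points has a transverse homoclinic point, and no $q\in\Lambda$ is isolated in $\Lambda\cap W^s_{\mathrm{loc}}(q)$.
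\item (Sternberg \cite{St58}) A $C^\infty$ diffeomorphism is $C^\infty$ linearizable near a hyperbolic fixed point whose eigenvalues are nonresonant, that is, satisfy no relation $\lambda_i=\prod_j\lambda_j^{m_j}$ with integers $m_j\geq0$, $\sum_j m_j\geq2$.
\end{enumerate}

Several ideas are borrowed, although we prove what we use. The plan of playing a new thick horseshoe against a given basic set is Newhouse's \cite{N79}, adapted to this setting in \cite{KS12}. The sphere in Lemma \ref{sphere} and the cylinders in Proposition \ref{both} come from \cite{KS12}, and single homoclinic tangencies were obtained from such cycles in \cite{KNS10,KS12}. Merging two quadratic tangencies into a degenerate one is due to Gonchenko, Shilnikov and Turaev \cite{GST93,GTS07}. Flattening a tangency to an arc and inserting prescribed dynamics along it is a device of \cite{N78,Ka00,DN05,GTS07}. Recently Mints and Turaev \cite{MT26} obtained such arcs, and universal one-dimensional dynamics, in Newhouse domains of every dimension. We do not use their results. Our own contributions are a direct passage from the cycle to two simultaneous tangencies (Proposition \ref{two}) and a version of the Gap Lemma which applies to the leaves themselves (Proposition \ref{gap}).

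\subsection*{Outline of Proof of Theorem \ref{thmA}}
The heterodimensional tangency allows us to create a homoclinic point of $P$ at which the tangent hyperplane of $W^s(P)$ is prescribed. A small tilt then makes $W^s(P)$ tangent to two arcs of $W^u(P)$ at once (Section \ref{S2}). We merge the two tangencies, flatten the result to an arc of homoclinic points, and use one part of the arc to recover an elliptic tangency between $W^u(Q)$ and $W^s(P)$ (Section \ref{S3}). Along another part we insert an almost affine horseshoe $\Lambda_2$ with a very small central gap, whose stable leaves are close to the whole local stable manifold of $P$ (Section \ref{S6}). If the tip of a leaf of $W^u(\Lambda_0)$ falls into a gap of $W^s(\Lambda_2)$, then the tip of a neighboring leaf falls into an adjacent bridge (Sections \ref{S4} and \ref{S5}). Repeating this step gives a tangency in the limit.

\section{A spherical intersection and two homoclinic tangencies}\label{S2}

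In this section we fix coordinates and turn the cycle into a pair of homoclinic tangencies. All perturbations are arbitrarily $C^2$ small, and we keep the names $f$, $P$, $Q$, $\Lambda_i$ after each of them.

Let $X\in W^u(P)\cap W^s(Q)$, and let $Y$ be the elliptic tangency. Approximate $f$ by a $C^\infty$ diffeomorphism with nonresonant eigenvalues at $P$. Compact pieces of invariant manifolds move little in the $C^2$ topology, and a nondegenerate extremum survives such a move. Hence small translations, cut off in fixed small balls about $X$ and $Y$, restore condition (2). Let $p$ be twice the period of $P$. By (F3) and condition (1), there are $C^\infty$ coordinates $(x,y)\in\mathbb R^{d-1}\times\mathbb R$ centered at $P$ in which, on $U=B\times[-1,1]$,
\begin{equation}\label{linear}
f^p(x,y)=L(x,y)=(Ax,\sigma y),\qquad \sigma>1,\quad \sigma\|A\|<1.
\end{equation}
Here $B$ is the closed Euclidean unit ball. We take $U$ so small that $\hat U=\bigcup_{i=0}^{p}f^i(U)$ contains no full orbit except that of $P$. Moving along orbits, we place $X$ and $Y$ in $\Int U$, on $\{x=0\}$ and $\{y=0\}$ respectively.

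\begin{remark}[on perturbations]\label{pert}
Let $z$ be a homoclinic or heteroclinic point with $f^j(z)\notin\hat U$ for some $0\leq j<N$, and let $V\subset\Int V'$ be small closed balls about $z$. Given a $C^\infty$ map $T$ which is $C^2$ close to $f^N$ on $V'$, a bump function provides a diffeomorphism $\varphi$ near the identity, supported in $V'$ and equal to $f^{-N}\circ T$ on $V$. Then $g=f^{j+1}\circ\varphi\circ f^{-j}$ is $C^2$ close to $f$, equals $f$ outside $f^j(V')$, and satisfies $g^N=T$ on $V$. We say that we \emph{replace $f^N$ by $T$ near $z$}.

The balls are always fixed before $T$. We take them so small that the \emph{support} $f^j(V')$ misses $\hat U$, the closure of the rest of the orbit of $z$, and the closures of the finitely many other homoclinic or heteroclinic orbits in use. Thus \eqref{linear} remains valid, and the germs of the invariant manifolds along those other orbits do not change.
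\end{remark}

A homoclinic orbit of $P$ contains a point $(0,y_0)\in\Int U$ and a later point $f^N(0,y_0)\in\{y=0\}\cap\Int U$, and it leaves $\hat U$ in between. Near $(0,y_0)$ we write $f^N=(\xi,H)$ and call this map a \emph{transition}. Note that $\{H=0\}\subset W^s(P)$. The orbit is a tangency if $\partial_yH(0,y_0)=0$, and a \emph{quadratic} one if also $\partial^2_yH(0,y_0)\neq0$. By Remark \ref{pert}, we may replace $H$ by any $C^2$-close smooth function.

\begin{lemma}\label{sphere}
After a perturbation, condition {\rm (2)} still holds and the transverse intersection $W^u(Q)\pitchfork W^s(P)$ contains a $(d-2)$-sphere.
\end{lemma}

\begin{proof}
Near $Y$, the manifold $W^u(Q)$ contains a graph $y=u(x)$. Reversing $y$ if necessary, we may assume that $u$ has negative definite Hessian and maximum $0$. By (F2), $W^s(P)$ contains a graph $y=s(x)$ through a transverse homoclinic point $(0,y')\in\Int U$. For large $k$ it therefore contains the graph of $s_k(x)=\sigma^{-k}s(A^kx)$, $x\in B$. These functions have the sign of $y'$ and tend to $0$ in $C^2$.

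If $y'<0$, the graphs of $u$ and $s_k$ meet transversely in a sphere. If $y'>0$, use Remark \ref{pert} at a backward iterate of $Y$ to raise the graph of $u$ by $-\max(u-s_k)>0$. It then has an elliptic tangency with the graph of $s_k$ and meets $\{y=0\}$ transversely in a sphere.
\end{proof}

The sphere survives all later perturbations by transversality. We again move $Y$ along its orbit into $\{y=0\}\cap\Int U$.

\begin{proposition}\label{two}
After a further perturbation, $P$ has two distinct orbits of quadratic homoclinic tangency.
\end{proposition}

\begin{proof}
By (F2), $W^u(P)$ contains an arc $x=\gamma(y)$ through a transverse homoclinic point $(\gamma(0),0)\in\Int U$, $\gamma(0)\neq0$. So it contains the arcs $\ell_k=\{x=A^k\gamma(\sigma^{-k}y)\}$, which converge in $C^2$ to $\ell=\{x=0\}$ and are disjoint from it. Write $X=(0,y_0)$ and let $X_k=(x_k,y_0)\in\ell_k$. Passing to a subsequence, we have $x_k/|x_k|\to e$. Since $d\geq3$, some hyperplane $E\subset T_XM$ contains both $(e,0)$ and $(0,1)$.

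We first make $W^s(P)$ pass through $X$ with tangent space $E$. Take a $(d-1)$-disk $\Omega$ transverse to $W^s(Q)$ at $X$, with $T_X\Omega$ as close to $E$ as we wish. The Inclination Lemma gives points $Z_m\in\Omega$, for a sequence $m\to\infty$, with
$$
Z_m\to X,\qquad f^m(Z_m)\to Y,\qquad Df^m(T_{Z_m}\Omega)\to T_YW^u(Q)=\{y=0\}.
$$
The orbit of $Z_m$ follows that of $X$, stays near that of $Q$, and then follows that of $Y$. Choose affine maps $\psi_1$, $\psi_2$ near the identity such that $\psi_1$ sends the pair $(X,E)$ to $(Z_m,T_{Z_m}\Omega)$ and $\psi_2$ sends the $f^m$-image of the latter pair to $(Y,\{y=0\})$. Replace $f^{N}$ by $f^{N}\circ\psi_1$ near $X$ and by $\psi_2\circ f^{N}$ near $f^{-N}(Y)$, where $N$ and the balls are independent of $\Omega$ and $m$. The orbit segment of $Z_m$ crosses each support once, so the new $m$-th iterate near $X$ is $\psi_2\circ f^m\circ\psi_1$. This is a transition $(\xi,H)$ with
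$$
H(X)=0,\qquad DH(X)|_E=0.
$$
Adding a small multiple of $(y-y_0)^2$ to $H$, we make $\partial_y^2H(X)$ nonzero. We treat the case where it is negative, the other being symmetric.

Next we tilt $H$. Restrict $\ell$ and $\ell_k$ to a short interval about $y_0$ on which $\partial^2_yH(0,y)<0$. For a small $\nu>0$ put
$$
H^+=H+\nu\langle e,x\rangle,\qquad H^-=H-\nu\langle e,x\rangle+\eps_k(y-y_0),
$$
where $\eps_k\to0$ is chosen to make $X_k$ a critical point of $H^-|_{\ell_k}$. As $k\to\infty$, the restrictions of $H^\pm$ to $\ell$ and to $\ell_k$ tend to $H(0,\cdot)$ in $C^2$. So, for large $k$, every convex combination of $H^+$ and $H^-$ is strictly concave in $y$ on both arcs, with nondegenerate interior maxima whose values are near $0$. Moreover $H^\pm(X)=0$ and $H^\pm(X_k)=(\pm\nu+o(1))|x_k|$. Therefore
$$
\max_{\ell_k}H^+\geq H^+(X_k)>0=\max_{\ell}H^+,\qquad
\max_{\ell_k}H^-=H^-(X_k)<0\leq\max_{\ell}H^-.
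$$
By the Intermediate Value Theorem, some convex combination $\tilde H$ has the same maximum $a$ on both arcs. Replacing $H$ by $\tilde H-a$ gives a quadratic tangency on $\ell$ and another on $\ell_k$. They lie on different orbits, because the forward orbit of each meets the support of this replacement only at the time $j$ of Remark \ref{pert}.
\end{proof}

\section{Homoclinic arcs and heterodimensional tangencies}\label{S3}

We say that $f$ has a \emph{homoclinic arc} at $(0,y_0)$ if a transition at this point satisfies $H(0,y)=0$ for all $y$ near $y_0$. Here we obtain such an arc together with a new elliptic tangency.

\begin{lemma}\label{arc}
The diffeomorphism of Proposition \ref{two} can be perturbed so as to have a homoclinic arc.
\end{lemma}

\begin{proof}
Let $(\xi_i,H_i)$ be transitions at the two tangencies $(0,y_i)$, $i=1,2$. Put $h_i(t)=H_i(0,y_i+t)$ and $\beta=h_1''(0)/2\neq0$. Fix a small $\eps>0$. For $|a|\leq|\beta|\eps^2/2$ and large $n$, add the constant $\sigma^{-n}(y_2+a)$ to $H_1$. Apply the new first transition, then $L^n$, then the second transition to the point $(0,y_1+\sigma^{-n/2}t)$, $|t|\leq\eps$. The $y$-coordinate of the result is
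$$
G_{n,a}(t)=H_2\bigl(A^n\xi_1(0,y_1+\sigma^{-n/2}t),\ y_2+a+\sigma^nh_1(\sigma^{-n/2}t)\bigr).
$$
As $n\to\infty$, this tends to $h_2(a+\beta t^2)$ in $C^2$, uniformly in $a$. The limit is never critical at $t=\pm\eps$. It has exactly one critical point for $a=\beta\eps^2/2$ and exactly three for $a=-\beta\eps^2/2$, all nondegenerate. The same is true of $G_{n,a}$ for large $n$. Since the number of critical points changes with $a$, some $G_{n,a}$ has a degenerate critical point. Its critical value is small if $\eps$ is small and $n$ is large, and we subtract it from $H_2$.

The composite map is now a transition $(\xi,H)$ at a point $(0,y_0)$ with $H(0,y)=O(|y-y_0|^3)$. Let $\chi$ be a bump function equal to $1$ near $0$. The function $\chi((y-y_0)/r)H(0,y)$ has $C^2$ norm $O(r)$ as $r\to0$. Subtracting it from $H$ gives the arc.
\end{proof}

\begin{proposition}\label{both}
After a further perturbation, $f$ has both a homoclinic arc and a point $Y\in W^u(Q)\cap\{y=0\}\cap\Int U$ at which $y|_{W^u(Q)}$ has a nondegenerate local maximum.
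\end{proposition}

\begin{proof}
Choose interior points $(0,y_0)$, $(0,y_1)$ of the arc on different orbits. We change the transition only near $(0,y_1)$, so that a homoclinic arc survives at $(0,y_0)$.

A forward iterate of the sphere of Lemma \ref{sphere} lies in $\{y=0\}\cap\Int U$. By transversality it has a neighborhood $C\cong S^{d-2}\times[-\eta,\eta]$ in $W^u(Q)$, contained in $U$, whose second coordinate is $y$. The closure of the backward orbit of $C$ lies in $W^u(Q)$, so we may assume that it misses the support of our perturbation. Let $2r$ be the radius of the ball $V$ about $(0,y_1)$. For large $n$ the cylinder
$$
C_n=L^n\bigl(C\cap\{|\sigma^ny-y_1|\leq r\}\bigr)\subset W^u(Q)
$$
lies in $V$, meets $\{y=y_1\}$, and has its boundary in $\{|y-y_1|=r\}$. Since $H(0,y)=0$, we have $\sup_{C_n}|H|\to0$.

Fix a small $\eps>0$. For large $n$, the maximum $a_n$ of $H-\eps(y-y_1)^2$ on $C_n$ is attained at an interior point $z_n$, and $a_n\to0$. Replace $H$ by
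$$
H-\eps(y-y_1)^2-a_n-\eps|(x,y)-z_n|^2.
$$
On $C_n$ this function has the nondegenerate maximum $0$ at $z_n$. The image of $z_n$ under the new transition is the point $Y$.
\end{proof}

From now on $f$ denotes this diffeomorphism, and $Y=(x_Y,0)$. Near $Y$, the manifold $W^u(Q)$ contains the graph of a function $u_*$ on a closed ball $B'\subset B$ centered at $x_Y$, with
\begin{equation}\label{cap}
\max u_*=u_*(x_Y)=0,\qquad D^2u_*\leq-5\kappa\,\mathrm{Id}
\end{equation}
for some $\kappa>0$. We take $B'$ so small that Remark \ref{pert} lets us translate the whole graph vertically without changing the transition at $(0,y_0)$.

\section{Thickness along vertical lines}\label{S4}

This section estimates the spacing of the leaves of $W^u(\Lambda_0)$ near $Y$, and that of the stable leaves of an almost affine horseshoe. Both estimates follow from the usual bounded distortion argument.

\begin{lemma}\label{dist}
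Let $F$ be a $C^2$ map whose first and second derivatives are bounded by $b\geq1$. Let $\gamma$ be an arc of curvature at most $b$ such that $F^k(\gamma)$ has length at most $b$. Suppose that
\begin{equation}\label{cone}
\|DFv\|\geq2,\qquad\|DFv\wedge DFv'\|\leq\|DFv\|
\end{equation}
whenever $v$ is a unit vector tangent to $F^i(\gamma)$, $0\leq i<k$, and $v'$ is a unit vector at the same point. Then the rates at which $F^k$ stretches $\gamma$ at any two points have ratio at most $K(b)=\exp(b^3)$.
\end{lemma}

\begin{proof}
If $F^i(\gamma)$ has unit tangent $v$ and curvature vector $n$ with $\|n\|\leq b$, its image has curvature
$$
\|DFv\wedge(DFn+D^2F(v,v))\|\,\|DFv\|^{-3}\leq(b+b)/4.
$$
So all the arcs have curvature at most $b$, and $\log\|DFv\|$ is $b^2$-Lipschitz along $F^i(\gamma)$ for $i<k$. The lengths of these arcs at least double at each step, so their sum is at most $b$.
\end{proof}

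\begin{proposition}\label{unstable}
Let $\mathcal N$ be a neighborhood of $0$ in $C^2(B')$. There are $c\geq1$, $r_0>0$ and a neighborhood $\mathcal V$ of $f$ with the following property. For each $g\in\mathcal V$ there is a compact set $\mathcal U_g\subset u_*+\mathcal N$, containing the continuation of $u_*$, whose members have pairwise disjoint graphs lying in leaves of $W^u(\Lambda_{0,g})$, such that
\begin{enumerate}
\item[\rm (U)] if $u\in\mathcal U_g$, $|\max u|\leq r_0$, $x\in B'$ and $0<r\leq r_0$, then $r\leq|u'(x)-u(x)|\leq cr$ for some $u'\in\mathcal U_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a narrow cone field around the one-dimensional stable bundle of $\Lambda_0$, extended to a neighborhood. Let $l$ be a large multiple of the period of $Q$, and put $F=g^{-l}$. For $g=f$ and over $\Lambda_0$, the map $F$ preserves the cones strictly and satisfies \eqref{cone} strictly for $v$ in the cones. For the second inequality, write $v'$ as a multiple of $v$ plus a bounded unstable vector. These properties persist near $\Lambda_0$ for $g$ near $f$.

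Fix a small $\eps>0$. Choose $m$ so large that, for $g=f$, the map $F^m$ sends the graph of $u_*$ into the interior of the local unstable disk $W^u_\eps(Q)$, and the vertical vectors along this graph into the interior of the cones. Here we have replaced $Q$ by a suitable point of its orbit. Let $\eps'\ll\eps$, let $g$ be near $f$, and put $\Sigma_g=\Lambda_{0,g}\cap W^s_{2\eps'}(Q_g)$. By (F1), for $q\in\Sigma_g$ the disk $F^{-m}(W^u_\eps(q))$ contains the graph of a function $u_q\in u_*+\mathcal N$ depending continuously on $(q,g)$. These graphs are disjoint, and we set $\mathcal U_g=\{u_q: q\in\Sigma_g\}$. For $g=f$, disjointness shows that $\max u_q$ vanishes only at $q=Q$. So, if $r_0$ and $\mathcal V$ are small, $|\max u_q|\leq r_0$ implies $q\in W^s_{\eps'}(Q_g)$. Fix such a $q$ and a point $x\in B'$.

By (F1), (F2) and compactness there is $\eps''>0$, independent of $g$, such that for every $z\in\Lambda_{0,g}$ the set $\Lambda_{0,g}\cap W^s_{\eps'}(z)$ has a point at distance at least $\eps''$ from $z$. For $k\geq0$ and $z=F^k(q)$, write this point as $F^k(q_k)$. Then $q_k\in\Sigma_g$. Let $\gamma$ be the vertical segment over $x$ between the graphs of $u_q$ and $u_{q_k}$, and let $d_k$ be its length.

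Since $\eps'$ is small, $F^m(\gamma)$ is a short arc of bounded curvature tangent to the cones. For $0\leq i\leq k$, the ends of $F^{m+i}(\gamma)$ lie in $W^u_\eps(F^iq)$ and $W^u_\eps(F^iq_k)$, hence within $3\eps$ of each other. A short arc tangent to the cones is at most twice as long as the distance between its ends. By induction on $i$, all these arcs are tangent to the cones and have length at most $6\eps$. The length of the last one is also bounded below. Indeed, the local unstable disks through two points $\eps''$ apart on a local stable manifold are disjoint, and so are uniformly apart by compactness and (F1). Lemma \ref{dist} now gives
$$
K_1^{-1}\leq d_k\,\|DF^{m+k}(x,u_q(x))\,\partial_y\|\leq K_1,
$$
with $K_1$ independent of $g,q,x,k$. When $k$ increases by one, the norm is multiplied by a bounded factor which is at least $2$. Thus $d_k\to0$ and $d_k\leq c\,d_{k+1}$ for a uniform $c$. After decreasing $r_0$ we also have $d_0\geq r_0$. Take $u'=u_{q_k}$ for the largest $k$ with $d_k\geq r$.
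\end{proof}

We call a family of functions $s_\omega$, $\omega\in\{0,1\}^{\mathbb N}$, \emph{$\tau$-thick} if it is $C^0$ continuous in $\omega$, strictly increasing for the lexicographic order, and satisfies at every point
\begin{equation}\label{thick}
s^+_{wi}-s^-_{wi}\geq\tau\,(s^-_{w1}-s^+_{w0})\qquad(i=0,1)
\end{equation}
for every finite word $w$. Here $s_w^-=s_{w000\dots}$ and $s_w^+=s_{w111\dots}$. Thus the \emph{bridge} between $s_w^-$ and $s^+_w$ consists of the bridges of $w0$ and $w1$ and a much narrower \emph{gap} between them.

\begin{proposition}\label{stable}
Let $x_*\in\Int B$ and $\tau\geq1$. There are closed intervals $J_0\subset[-1,\frac12)$ and $J_1\subset(\frac12,2]$, a function $\phi$ affine on each of them, and $\delta>0$ with the following property. Let $R:B\times(J_0\cup J_1)\to\mathbb R^d$ be a $C^2$ embedding which is $\delta$-close in $C^2$ to $(x,t)\mapsto(x_*,\phi(t))$. Then the maximal invariant set of $R$ is a horseshoe of index one on two symbols. Its local stable manifolds are the graphs of a $\tau$-thick family $s_\omega:B\to J_{\omega_0}$ with $\|Ds_\omega\|,\|D^2s_\omega\|\leq1$.
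\end{proposition}

\begin{proof}
Put $K=K(4)$, $\mu=2+1/(2K\tau)$ and $\eta=\frac12(\frac12-\frac1\mu)$. Define
$$
\phi(t)=\mu t\ \text{ on }J_0=[-\eta,\tfrac1\mu+\eta],\qquad
\phi(t)=\mu(t-1)+1\ \text{ on }J_1=[1-\tfrac1\mu-\eta,1+\eta].
$$
Each interval is mapped over a neighborhood of $J=[-\eta,1+\eta]$. For small $\delta$, the map $R$ contracts both boxes strongly in $x$ and stretches them across $B\times J$, so the cone criterion gives the horseshoe.

Let $s:B\to J$ satisfy $\|Ds\|,\|D^2s\|\leq1$, and write $R=(R_1,R_2)$. The preimage of the graph of $s$ is the zero set of $R_2-s\circ R_1$, a function $O(\delta)$-close in $C^2$ to $\phi(t)-s(x_*)$. Hence its part in $B\times J_i$ is the graph of a function $\Gamma_is$ which is $O(\delta)$-close in $C^2$ to a constant. The maps $\Gamma_i$ preserve order and shrink $C^0$ distances by at least half. So the points with forward itinerary $\omega$ form the graph of $s_\omega=\lim_k\Gamma_{\omega_0}\cdots\Gamma_{\omega_k}s$, which is continuous and strictly increasing in $\omega$. Being a local stable manifold, this graph is $C^2$, and it inherits the bounds on derivatives.

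To prove \eqref{thick}, let $w$ have length $k$ and let $\gamma$ be a vertical segment from the graph of $s_w^-$ to that of $s_w^+$. The derivative $DR$ is $\delta$-close to the rank one map $(v_x,v_t)\mapsto(0,\mu v_t)$. Hence the iterates of $\gamma$ are almost vertical, and Lemma \ref{dist} applies with $b=4$. The graphs of $s_0^+$ and $s_1^-$ cut $R^k(\gamma)$ into three arcs of lengths $\frac1\mu$, $1-\frac2\mu$, $\frac1\mu$, up to $O(\delta)$. For small $\delta$, each outer arc is at least $1/(2(\mu-2))=K\tau$ times as long as the middle one. Pulling back by $R^k$ loses at most a factor $K$.
\end{proof}

\section{Tangencies between two families of graphs}\label{S5}

We now show that the estimates along vertical lines suffice to produce a tangency. By \eqref{cap}, there is a neighborhood $\mathcal N$ of $0$ in $C^2(B')$ whose members have Hessians of norm at most $\kappa/2$, and such that $u-s$ attains its maximum in the concentric ball $\frac13B'$ whenever $u\in u_*+\mathcal N$ and $s\in\mathcal N$. For such $u$ and $s$ put
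$$
\Delta(u,s)=\max_{B'}\,(u-s).
$$
Since $D^2(u-s)\leq-4\kappa\,\mathrm{Id}$, the two graphs have an elliptic tangency if $\Delta(u,s)=0$.

The next lemma takes the place of smooth foliations. It rests on a form of Glaeser's inequality for nonnegative functions \cite{Gl63}. Put $\theta(r)=2r$ for $r\geq0$ and $\theta(r)=r/2$ for $r\leq0$.

\begin{lemma}\label{compare}
Let $u,u'\in u_*+\mathcal N$ and $s,s'\in\mathcal N$, and suppose that neither $h_1=u'-u$ nor $h_2=s-s'$ changes sign. If $z$ is the maximum point of $u-s$, then
$$
h_1(z)+h_2(z)\leq\Delta(u',s')-\Delta(u,s)\leq\theta(h_1(z))+\theta(h_2(z)).
$$
\end{lemma}

\begin{proof}
The first inequality follows by evaluating $u'-s'$ at $z$. Let $z'$ be the maximum point of $u'-s'$, and note that $2z-z'\in B'$. If $h\geq0$ and $\|D^2h\|\leq\kappa$, Taylor's formula gives
$$
h(z')\leq h(z')+h(2z-z')\leq2h(z)+\kappa|z'-z|^2.
$$
The same holds with $z$ and $z'$ exchanged. Applied to $|h_i|$, these two inequalities give $h_i(z')\leq\theta(h_i(z))+\kappa|z'-z|^2$ for either sign of $h_i$. Add them to $(u-s)(z')\leq\Delta(u,s)-2\kappa|z'-z|^2$.
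\end{proof}

Take $c$, $r_0$, $\mathcal V$ and $\mathcal U_g$ from Proposition \ref{unstable} for this $\mathcal N$.

\begin{proposition}\label{gap}
Let $g\in\mathcal V$, and let $s_\omega\in\mathcal N$ be a $10c$-thick family with $|s_\omega|\leq r_0/4$. Call a word $w$ \emph{occupied} if some $u\in\mathcal U_g$ satisfies
\begin{equation}\label{occ}
\Delta(u,s_w^+)\leq0\leq\Delta(u,s_w^-).
\end{equation}
If the empty word is occupied, then $\Delta(u,s_\omega)=0$ for some $u\in\mathcal U_g$ and some $\omega$.
\end{proposition}

\begin{proof}
We claim that if $w$ is occupied, then so is $w0$ or $w1$. Let $u$ satisfy \eqref{occ}, which implies $|\max u|\leq r_0$. If $u$ itself serves for neither $w0$ nor $w1$, then
$$
a:=\Delta(u,s^+_{w0})>0>\Delta(u,s^-_{w1}).
$$
Let $z$ be the maximum point of $u-s^+_{w0}$, and let $G=(s^-_{w1}-s^+_{w0})(z)\leq r_0/2$ be the width of the gap there. Then $a-G=(u-s^-_{w1})(z)<0$. By (U), there is $u'\in\mathcal U_g$ such that $r=(u'-u)(z)$ satisfies $2G\leq|r|\leq2cG$. We use \eqref{thick} and Lemma \ref{compare} with $s=s^+_{w0}$. If $r>0$, then
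$$
\Delta(u',s^-_{w1})\geq a+r-G>0,\qquad\Delta(u',s^+_{w1})\leq a+2r-5cG<0,
$$
so $w1$ is occupied. If $r<0$, then
$$
\Delta(u',s^-_{w0})\geq a+r+10cG>0,\qquad\Delta(u',s^+_{w0})\leq a+r/2<0,
$$
so $w0$ is occupied. This proves the claim.

Hence there is a sequence $\omega$ all of whose initial words $w$ are occupied. As their length grows, $s^\pm_w\to s_\omega$ uniformly. The corresponding functions in \eqref{occ} have a limit point $u$ in the compact set $\mathcal U_g$, and $\Delta(u,s_\omega)=0$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{S6}

\begin{proof}[Proof of Theorem \ref{thmA}]
The map $f$ of Proposition \ref{both} is arbitrarily close to the original one. So it suffices to find open sets with the required properties arbitrarily near this $f$, and to let $\mathcal O$ be the union of all the sets so obtained.

Let $(\xi,H)=f^N$ be the transition at the homoclinic arc through $(0,y_0)$, and let $\mathcal N$, $c$, $r_0$, $\mathcal V$ be as in Section \ref{S5}. Apply Proposition \ref{stable} with $x_*=\xi(0,y_0)$ and $\tau=10c$. Fix $\rho>0$ so small that $\{0\}\times[y_0-\rho,y_0+2\rho]$ lies in the arc and in the interior of the ball $V$ of Remark \ref{pert}, and that $t\mapsto\xi(0,y_0+\rho t)$ is $\delta/2$-close to $x_*$ in $C^2([-1,2])$. Extend $\phi$ to a smooth function on $\mathbb R$ with
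\begin{equation}\label{cross}
\phi(\tfrac12)=-y_0/\rho,\qquad\phi'(\tfrac12)\neq0.
\end{equation}
Define $g_n$ by two replacements with disjoint supports. The first adds
$$
\sigma^{-n}\bigl(y_0+\rho\,\phi((y-y_0)/\rho)\bigr)
$$
to $H$. The second adds the constant $\sigma^{-n}(y_0+\rho/2)$ to $u_*$. Then $g_n\to f$ as $n\to\infty$.

Introduce the coordinate $t$ by $y=\sigma^{-n}(y_0+\rho t)$. By \eqref{linear}, the return map $g_n^{pn+N}$ is given for $(x,t)\in B\times[-1,2]$ by
$$
R_n(x,t)=\bigl(\xi(A^nx,y_0+\rho t),\ \phi(t)+\rho^{-1}\sigma^nH(A^nx,y_0+\rho t)\bigr).
$$
The function $H$ is smooth and vanishes on $\{x=0\}$, so the term containing it has $C^2$ norm $O(\sigma^n\|A\|^n)$. This tends to $0$ by sectional dissipativity. Hence $R_n$ converges in $C^2$ to $(\xi(0,y_0+\rho t),\phi(t))$.

Fix a large $n$, and let $g$ range over a sufficiently small open neighborhood $\mathcal O_n\subset\mathcal V$ of $g_n$. Proposition \ref{stable} applies to $g^{pn+N}$ and gives a horseshoe. Its first $pn+N$ iterates under $g$ are pairwise disjoint, because in each return an orbit visits the support of the first replacement exactly once, always at the same time. Their union is therefore a nontrivial basic set $\Lambda_{2,g}$ of index one, the continuation of $\Lambda_{2,g_n}$.

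In the coordinates $(x,y)$, its local stable manifolds are the graphs of
$$
\hat s_\omega=\sigma^{-n}(y_0+\rho s_\omega).
$$
This family is $10c$-thick. Since $n$ is large and the $s_\omega$ are uniformly bounded in $C^2$, we have $\hat s_\omega|_{B'}\in\mathcal N$ and $|\hat s_\omega|\leq r_0/4$. For $g_n$, the maximum of the continuation of $u_*$ is at the level $t=\frac12$, while $s_{000\dots}<\frac12<s_{111\dots}$. Thus \eqref{occ} holds strictly for the empty word, and it continues to hold on $\mathcal O_n$. By Proposition \ref{gap}, for every $g\in\mathcal O_n$ a leaf of $W^u(\Lambda_{0,g})$ has a tangency of elliptic type with a leaf of $W^s(\Lambda_{2,g})$.

It remains to check the homoclinic relation. It is an open condition, so we need only consider $g_n$. The axis $\{x=0\}\subset W^u(P)$ crosses the graphs of the $\hat s_\omega$ transversely. Conversely, $W^u(\Lambda_{2,g_n})$ contains almost vertical arcs which run across $0\leq t\leq1$. By \eqref{cross} and the convergence of $R_n$, their images cross $\{t=-y_0/\rho\}=\{y=0\}\subset W^s(P)$ transversely.
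\end{proof}

\begin{thebibliography}{DNP06}

\bibitem[BP20]{BP20} P. G. Barrientos and S. A. P\'erez, \emph{Robust heteroclinic tangencies}, Bull. Braz. Math. Soc. \textbf{51} (2020); arXiv:1903.00264.

\bibitem[BR17]{BR17} P. G. Barrientos and A. Raibekas, \emph{Robust tangencies of large codimension}, Nonlinearity \textbf{30} (2017); arXiv:1707.05638.

\bibitem[DNP06]{DNP06} L. J. D\'iaz, A. Nogueira and E. R. Pujals, \emph{Heterodimensional tangencies}, Nonlinearity \textbf{19} (2006), 2543--2566.

\bibitem[DP20]{DP20} L. J. D\'iaz and S. A. P\'erez, \emph{Nontransverse heterodimensional cycles: stabilisation and robust tangencies}, arXiv:2011.08926.

\bibitem[DN05]{DN05} T. Downarowicz and S. Newhouse, \emph{Symbolic extensions and smooth dynamical systems}, Invent. Math. \textbf{160} (2005), 453--499.

\bibitem[Gl63]{Gl63} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

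\bibitem[GST93]{GST93} S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, \emph{On models with non-rough Poincar\'e homoclinic curves}, Phys. D \textbf{62} (1993), 1--14.

\bibitem[GTS07]{GTS07} S. V. Gonchenko, D. V. Turaev and L. P. Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity \textbf{20} (2007), 241--275.

\bibitem[Ka00]{Ka00} V. Yu. Kaloshin, \emph{Generic diffeomorphisms with superexponential growth of number of periodic orbits}, Comm. Math. Phys. \textbf{211} (2000), 253--271.

\bibitem[KH95]{KH95} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[KNS10]{KNS10} S. Kiriki, Y. Nishizawa and T. Soma, \emph{Heterodimensional tangencies on cycles leading to strange attractors}, Discrete Contin. Dyn. Syst. \textbf{27} (2010); arXiv:0802.3745.

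\bibitem[KS12]{KS12} S. Kiriki and T. Soma, \emph{$C^2$-robust heterodimensional tangencies}, Nonlinearity \textbf{25} (2012); arXiv:1109.4200.

\bibitem[MT26]{MT26} D. Mints and D. Turaev, \emph{High order tangencies, paratangencies, and universal dynamics}, arXiv:2611.29561.

\bibitem[N78]{N78} S. Newhouse, \emph{Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces}, Ast\'erisque \textbf{51} (1978), 323--334.

\bibitem[N79]{N79} S. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES \textbf{50} (1979), 101--151.

\bibitem[PT93]{PT93} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.

\bibitem[PV94]{PV94} J. Palis and M. Viana, \emph{High dimension diffeomorphisms displaying infinitely many periodic attractors}, Ann. of Math. (2) \textbf{140} (1994), 207--250.

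\bibitem[St58]{St58} S. Sternberg, \emph{On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. \textbf{80} (1958), 623--631.

\end{thebibliography}

\end{document}
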